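\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cpar}{{\cal C}_\parallel}
\newcommand{\Cperp}{{\cal C}_\perp}
\newcommand{\Pol}{{\cal P}}
\newcommand{\Chh}{{\cal C}_{hh}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{MEASURING RESONANT H/A MIXING AT A LINEAR COLLIDER
WITHOUT RESOLVING THE RESONANCES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear $e^+e^-$ collider produces the two heavy neutral Higgs bosons together,
in an antisymmetric state fixed by their coupling to the $Z$. Here we show that
this state makes their complex, CP-violating mixing angle measurable even if the
two resonances cannot be separated. In $e^+e^-\to HA\to t\bar t\,t\bar t$ the
mixing parameter is an explicit ratio of three mass-integrated top polarization
observables, whatever the mass resolution and the beam spectrum. The three vanish
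together if and only if there is no mixing. Three more integrated observables
give the complex mass matrix in units of the mean width, up to one sign when the
mass and decay matrices commute. No energy scan, polarized beam or loop-induced
production coupling is needed.
\end{abstract}

\section{Heavy Higgs pairs at a linear $e^+e^-$ collider and resonant H/A mixing}

In the decoupling limit of a two-doublet model, such as the MSSM, the scalar $H$
and the pseudoscalar $A$ are almost degenerate, and small CP-violating terms can
mix them strongly~\cite{Pil,CKLZ}. Their symmetric Weisskopf--Wigner matrix
${\cal M}^2$ is diagonalized by a complex angle $\theta$, with
\begin{equation}
X=\frac12\tan2\theta=\frac{{\cal M}^2_{HA}}{{\cal M}^2_{HH}-{\cal M}^2_{AA}} .
\label{X}
\end{equation}

The signals of this mixing proposed in Ref.~\cite{CKLZ}, and reviewed in
Ref.~\cite{Kal}, are photon and top polarization asymmetries followed in energy
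across the resonances at a $\gamma\gamma$ collider. In the example given there
the poles are 4.6 GeV apart and 1.3 GeV wide. The luminosity peak of a
conventional Compton collider~\cite{TDR} and the resolution on a $t\bar t$ mass
are both much broader. The asymmetries also depend on loop-induced production
couplings. Other studies have treated coupled-channel effects at photon
colliders~\cite{ELP}, line shapes at muon colliders~\cite{ACL,BBP}, and top spin
correlations and interference at the LHC~\cite{Bahl}. They predict distributions
for given parameters. We know of none that recovers $X$ from mass-integrated data.

We obtain such a determination, Eq.~(\ref{main}) below, from pair production.
This process has been used to probe CP-violating Yukawa phases of well separated
bosons~\cite{KKY}, and its analogy with meson mixing was noted in Ref.~\cite{HL}.
Two ingredients are taken from C-odd meson pairs: decays of both partners into
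states of equal CP signal CP violation~\cite{Wol}, and the joint rates can be
integrated over time in closed form~\cite{Xing}. What we add is their combination
with top polarimetry, the resulting formula for $X$, and the reconstruction of
${\cal M}^2$ in Sec.~3.

As in Ref.~\cite{CKLZ}, the light Higgs boson is decoupled and ${\cal M}^2$ is
constant across the resonances. We use lowest-order vertices evaluated at the
mean mass, keep the doubly resonant amplitude, and neglect interference between
the two pairings of the four top quarks. These are the usual approximations when
the widths and the splitting are small compared with the mass.\\[2mm]
\underline{a) {\it the mass matrix}}\\
The phase of the heavy doublet and the sign of $A$ can be chosen so that the top
coupling is
\begin{equation}
{\cal L}=f\,\bar t\,(H+i\gamma_5A)\,t ,\qquad f\ \text{real}.
\label{yuk}
\end{equation}
This defines the $H,A$ basis. If CP is conserved it is the basis of CP
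eigenstates. With $M$ the mean mass, $\bar\Gamma$ the mean width and $\tau_i$ the
Pauli matrices in this basis, we write
\begin{equation}
{\cal M}^2=M^2+M\bar\Gamma\,(k-i),\qquad
k=k_1\tau_1+k_3\tau_3,\qquad \bs k=\bs m-i\bs g .
\label{k}
\end{equation}
The real vectors $\bs m$ and $\bs g$ lie in the 1--3 plane. The decay matrix is
$\bar\Gamma(1+\bs g\cdot\bs\tau)$. It is positive definite, so $g^2<1$. Then
\begin{equation}
X=\frac{k_1}{2k_3},\qquad k^2=\kappa^2\,{\bf 1},\qquad \kappa^2=k_1^2+k_3^2 .
\end{equation}
In terms of $u=(p^2-M^2)/M\bar\Gamma$ the propagator is proportional to
\begin{equation}
G(u)=(u+i-k)^{-1}=\frac{u+i+k}{\Delta(u)},\qquad \Delta(u)=(u+i)^2-\kappa^2 .
\end{equation}
We never diagonalize $k$. The results therefore hold also at the exceptional
points $X=\pm i/2$, where the poles merge.\\[2mm]
\underline{b) {\it the state of the pair}}\\
The $Z$ couples to $H\partial_\mu A-A\partial_\mu H$. The production amplitude is
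thus a kinematic factor times the matrix $\epsilon=i\tau_2$, whose two indices
belong to the two bosons. For traceless $k$ one has $\epsilon k^T=-k\epsilon$.
After propagation the pair amplitude is
\begin{equation}
\Psi(u,u')=G(u)\,\epsilon\,G(u')^T
=\frac{[(u+i)(u'+i)-\kappa^2]\,\epsilon+(u'-u)\,k\epsilon}{\Delta(u)\Delta(u')} .
\label{psi}
\end{equation}

Let $w(u,u')\ge0$ be the weight with which true masses $u,u'$ enter a sample.
It contains the phase space, the beam spectrum and polarization, and the
probability of passing cuts on the smeared masses. It may be unknown. We assume
only that it does not depend on the decay angles. Each event is entered with both
labelings of its two bosons. Since $\Psi(u,u')^T=-\Psi(u',u)$, this makes $w$
symmetric.

In Eq.~(\ref{psi}) the coefficient of $\epsilon$ is even under
$u\leftrightarrow u'$ and that of $k\epsilon$ is odd, so their interference
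integrates to zero. Regarding $2\times2$ matrices as two-boson state vectors,
we find the density matrix
\begin{equation}
R=\int du\,du'\,w\,|\Psi\rangle\langle\Psi|\ \propto\
s_w\,|\epsilon\rangle\langle\epsilon|+|k\epsilon\rangle\langle k\epsilon| ,
\label{R}
\end{equation}
where
\begin{equation}
s_w=\frac{\int du\,du'\,w\,|(u+i)(u'+i)-\kappa^2|^2\,|\Delta(u)\Delta(u')|^{-2}}
{\int du\,du'\,w\,(u-u')^2\,|\Delta(u)\Delta(u')|^{-2}} .
\end{equation}
All dependence on the line shape, the beams and the resolution is in the one
positive number $s_w$. The symmetric part of the state stays pure, and its
components are the elements of the mass matrix.

\section{The complex mixing angle from top quark polarization}

Let $\beta=(1-4m_t^2/M^2)^{1/2}$, and let $\bs n$ be the top direction in the rest
frame of its parent. By Eq.~(\ref{yuk}), a superposition
$c_H|H\rangle+c_A|A\rangle$ decays with an amplitude proportional to
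\begin{equation}
\bar u\,(c_H+i\gamma_5c_A)\,v=iM\,\chi^\dagger(c_A+i\beta c_H\,\bs\sigma\cdot\bs n)\,\eta ,
\end{equation}
where $\chi,\eta$ are two-component spinors. The $t\bar t$ spin state is
therefore $\beta c_H|e\rangle+c_A|o\rangle$, with spins quantized along $\bs n$ and
\begin{equation}
|e\rangle=\frac{i}{\sqrt2}\big(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\big),
\qquad
|o\rangle=\frac{1}{\sqrt2}\big(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle\big).
\end{equation}
The decay acts as the matrix $D={\rm diag}(\beta,1)$. In the $e,o$ basis the
standard spin observables~\cite{KKSZ} are Pauli matrices:
\begin{align}
\Cpar&=\tfrac12\langle\bs\sigma_\perp\cdot\bar{\bs\sigma}_\perp\rangle=\langle\tau_3\rangle,
\nonumber\\
\Cperp&=\tfrac12\langle\bs n\cdot(\bs\sigma\times\bar{\bs\sigma})\rangle=-\langle\tau_1\rangle,
\label{obs}\\
\Pol&=\tfrac12\langle\bs n\cdot(\bs\sigma-\bar{\bs\sigma})\rangle=\langle\tau_2\rangle .
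\nonumber
\end{align}
Here $\bs\sigma$ and $\bar{\bs\sigma}$ act on the $t$ and $\bar t$ spins. The first
two quantities are the transverse correlations used in Ref.~\cite{CKLZ}, with sign
and normalization fixed by Eq.~(\ref{obs}). The third is the top helicity
asymmetry.

When both bosons decay to $t\bar t$, the two vectors in Eq.~(\ref{R}) become
\begin{equation}
D\epsilon D^T=\beta\epsilon,\qquad
V\equiv Dk\epsilon D^T=
\begin{pmatrix}-\beta^2k_1&\beta k_3\\ \beta k_3&k_1\end{pmatrix}.
\label{V}
\end{equation}
The spin state of the four quarks is
\begin{equation}
\rho=\frac{\beta^2s_w|\epsilon\rangle\langle\epsilon|+|V\rangle\langle V|}{\cal N},
\qquad
{\cal N}=2\beta^2s_w+(1+\beta^4)|k_1|^2+2\beta^2|k_3|^2 .
\label{rho}
\end{equation}
Two ways of reading off $X$ follow.\\[2mm]
\underline{a) {\it polarization of one $t\bar t$ pair in four-top events}}\\
Summing over the spins of the other pair leaves
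$(\beta^2s_w+VV^\dagger)/{\cal N}$, where
\begin{equation}
VV^\dagger=\begin{pmatrix}
\beta^4|k_1|^2+\beta^2|k_3|^2&\beta k_1^*k_3-\beta^3k_1k_3^*\\
\beta k_1k_3^*-\beta^3k_1^*k_3&|k_1|^2+\beta^2|k_3|^2
\end{pmatrix}.
\end{equation}
The term with $s_w$ is unpolarized, and so
\begin{align}
\Cpar&=-(1-\beta^4)\,|k_1|^2/{\cal N},\nonumber\\
\Cperp&=-2\beta(1-\beta^2)\,\re(k_1k_3^*)/{\cal N},\label{three}\\
\Pol&=2\beta(1+\beta^2)\,\im(k_1k_3^*)/{\cal N}.\nonumber
\end{align}
Hence $(1+\beta^2)\Cperp+i(1-\beta^2)\Pol=-2\beta(1-\beta^4)k_1^*k_3/{\cal N}$.
Dividing the first line by this combination removes ${\cal N}$ and gives, for
$k_1\neq0$ and $0<\beta<1$,
\begin{equation}
\boxed{\;X=\frac{\beta\,\Cpar}{(1+\beta^2)\,\Cperp+i\,(1-\beta^2)\,\Pol}\;}
\label{main}
\end{equation}
A vanishing denominator means $X=\infty$, that is, maximal mixing. The formula
holds for every weight $w$, every ratio of splitting to width and every set of
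competing decay channels. Its only input is the top velocity.

Equation~(\ref{three}) also gives a necessary and sufficient test:
\begin{equation}
{\cal M}^2_{HA}\neq0\quad\Longleftrightarrow\quad\Cpar<0 ,
\label{test}
\end{equation}
while all three observables vanish if ${\cal M}^2_{HA}=0$. The reason is simple.
Without mixing each event contains one scalar and one pseudoscalar, whose
contributions to $\Cpar$ cancel. Mixing adds $HH$ and $AA$ components of equal
size, and the first is suppressed by $\beta^4$ in the four-top sample. As with the
mixing probability of Ref.~\cite{BBP}, a CP-even quantity thus signals CP
violation. In single production $\Cpar$ has no such fixed null value, since even
without mixing it depends on the relative yields of $H$ and $A$.\\[2mm]
\underline{b) {\it correlations between the two pairs}}\\
For very heavy bosons $\beta\to1$, and $\Cpar$ and $\Cperp$ tend to zero. The
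information then moves to ${\cal C}_{\parallel\parallel}=\langle\tau_3\otimes\tau_3\rangle$
and ${\cal C}_{\parallel\perp}=-\langle\tau_3\otimes\tau_1\rangle$. From
Eqs.~(\ref{V}) and (\ref{rho}),
\begin{equation}
1+{\cal C}_{\parallel\parallel}=\frac{2(1+\beta^4)|k_1|^2}{\cal N},\qquad
{\cal C}_{\parallel\perp}=\frac{2\beta(1+\beta^2)\re(k_1k_3^*)}{\cal N}.
\end{equation}
Together with $\Pol$ they give
\begin{equation}
X=\frac{\beta(1+\beta^2)}{2(1+\beta^4)}\;
\frac{1+{\cal C}_{\parallel\parallel}}{{\cal C}_{\parallel\perp}-i\Pol}.
\end{equation}
This is again independent of $w$, and it remains valid at $\beta=1$. The price is
that all four top spins must be analyzed.

\section{Reconstruction of the complex mass matrix}

If the selection accepts the whole resonance region, $w$ is constant and $s_w$ can
be computed. We write $G(u)=-i\int_0^\infty dt\,e^{iut}e^{-t-ikt}$. By
Plancherel's theorem the mass integrals become integrals of the time-dependent
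amplitude
\begin{equation}
e^{-t-t'}e^{-ikt}\,\epsilon\,e^{-ik^Tt'}
=e^{-t-t'}\Big[\cos(\kappa\delta)\,\epsilon
-i\,\frac{\sin(\kappa\delta)}{\kappa}\,k\epsilon\Big],\qquad\delta=t-t' .
\end{equation}
Integration over $t+t'$ leaves the weight $e^{-2|\delta|}$. Put
$\kappa=\kappa_R+i\kappa_I$, where $|\kappa_I|\le|\bs g|<1$. The squared moduli of
the cosine and sine are $\frac12(\cosh2\kappa_I\delta\pm\cos2\kappa_R\delta)$, with
integrals $\frac12[(1-\kappa_I^2)^{-1}\pm(1+\kappa_R^2)^{-1}]$. Their ratio yields
\begin{equation}
s_w=2+\re\kappa^2=2+m^2-g^2 ,
\label{sw}
\end{equation}
which extends to $\kappa=0$ by continuity. For $0<\beta<1$ we define
\begin{equation}
y=\frac{1-\beta^2}{1+\beta^2},\qquad
Q_{ij}=\frac{k_ik_j^*}{1+m^2}\quad(i,j=1,3),\qquad
q={\rm tr}\,Q=\frac{m^2+g^2}{1+m^2}<1 .
\end{equation}
The reconstruction has two steps.\\[2mm]
\underline{a) {\it separation of the poles from four-top events}}\\
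Since $s_w=(1+m^2)(2-q)$, the normalization in Eq.~(\ref{rho}) is
${\cal N}=(1+m^2)(1+\beta^2)^2{\cal D}$ with ${\cal D}=1-y^2+y^2Q_{11}$.
Equation~(\ref{three}) becomes
\begin{equation}
\Cpar=-\frac{yQ_{11}}{\cal D},\qquad
\Cperp=-\frac{y\sqrt{1-y^2}\,\re Q_{13}}{\cal D},\qquad
\Pol=\frac{\sqrt{1-y^2}\,\im Q_{13}}{\cal D}.
\label{direct}
\end{equation}
We add the correlation $\Chh=\langle\tau_2\otimes\tau_2\rangle$ between the
helicities of top quarks from different bosons. It is the analog of the mixed
fraction in a meson pair. The two terms of Eq.~(\ref{rho}) give
\begin{equation}
\Chh=\frac{-2\beta^2s_w+2\beta^2(m^2+g^2)}{\cal N}=-\frac{(1-y^2)(1-q)}{\cal D}.
\label{chh}
\end{equation}
Using $1+y\Cpar=(1-y^2)/{\cal D}$, these relations invert to
\begin{equation}
Q_{11}=-\frac{(1-y^2)\,\Cpar}{y\,(1+y\Cpar)},\qquad
Q_{13}=\frac{\sqrt{1-y^2}\,(iy\Pol-\Cperp)}{y\,(1+y\Cpar)},\qquad
q=1+\frac{\Chh}{1+y\Cpar}.
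\label{Q}
\end{equation}
Four observables, each involving at most two top spins, thus fix $Q$. The
condition $\det Q=0$ is a check on the two-state description.

The masses and widths of the eigenstates $H_2,H_3$ obey
$\Delta M-\frac i2\Delta\Gamma=\bar\Gamma\kappa$ and
$\Gamma_2\Gamma_3=\bar\Gamma^2(1-\kappa_I^2)$. We also have
$|\kappa^2|=(1+m^2)\lambda$ with $\lambda=[q^2-4(\im Q_{13})^2]^{1/2}$, and
$2(1-\kappa_I^2)=s_w-|\kappa^2|$. Therefore
\begin{equation}
\frac{(\Delta M)^2+\frac14(\Delta\Gamma)^2}{\Gamma_2\Gamma_3}
=\frac{2\lambda}{2-q-\lambda}.
\label{poles}
\end{equation}
The distance between the poles, in units of their widths, is obtained without
locating either pole. This includes the CP-conserving case, where it follows from
$\Chh$ alone.\\[2mm]
\underline{b) {\it the full matrix from $t\bar t$ plus anything}}\\
Now let one boson decay to $t\bar t$ and sum over all decays of its partner. By
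unitarity the sum inserts the decay matrix $1+\bs g\cdot\bs\tau$. Since
$\epsilon(1+\bs g\cdot\bs\tau)^T\epsilon^\dagger=1-\bs g\cdot\bs\tau$, the first boson
is described before its decay by
\begin{equation}
s_w(1-\bs g\cdot\bs\tau)+k\,(1-\bs g\cdot\bs\tau)\,k^\dagger\ \propto\ 1+\bs r\cdot\bs\tau .
\end{equation}
The vectors $\bs m$ and $\bs g$ span at most a plane, so the Pauli algebra gives
\begin{align}
kk^\dagger&=m^2+g^2-2(\bs m\times\bs g)\cdot\bs\tau,\nonumber\\
k\,(\bs g\cdot\bs\tau)\,k^\dagger&=
\big[\,2\bs m\,(\bs m\cdot\bs g)+(g^2-m^2)\,\bs g\,\big]\cdot\bs\tau .
\end{align}
With Eq.~(\ref{sw}),
$\bs r=-[\bs g+\bs m\times\bs g+\bs m(\bs m\cdot\bs g)]/(1+m^2)$. Its part in the 1--3
plane equals $-[(1-q){\bf 1}+\re Q]\,\bs g$.

The observed $t\bar t$ state is proportional to $D(1+\bs r\cdot\bs\tau)D$. If
$\Cpar'$ and $\Cperp'$ are its transverse correlations, then
\begin{equation}
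r_1=-\frac{\sqrt{1-y^2}\,\Cperp'}{1+y\Cpar'},\qquad
r_3=\frac{y+\Cpar'}{1+y\Cpar'} .
\end{equation}
The matrix $(1-q){\bf 1}+\re Q$ is positive definite. We can therefore solve for
the decay matrix, and then for the mass matrix:
\begin{equation}
\bs g=-\big[(1-q){\bf 1}+\re Q\big]^{-1}\binom{r_1}{r_3},\qquad
m_im_j=\frac{1-g^2}{1-q}\,\re Q_{ij}-g_ig_j .
\label{full}
\end{equation}
The sign of $\bs m$ follows from $m_1g_3-m_3g_1=(1+m^2)\im Q_{13}$ whenever
$\Pol\neq0$, that is, whenever the mass and decay matrices do not commute.

No other observable integrated over the whole resonance region can do better in
this process. If the two matrices commute, $\bs m\to-\bs m$ changes neither $R$ nor
the decay vertices. A common rescaling of ${\cal M}^2-M^2$ and of all partial
widths leaves every integrated rate and correlation unchanged, so $\bar\Gamma$
remains as the unit.

\section{Sensitivity at a linear collider}

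Each top decay defines a polarimeter vector $\bs a$ with $|\bs a|\le1$. It is
distributed as an isotropic density times $1+\bs a\cdot\langle\bs\sigma\rangle$, and
we set $\bs a=0$ for decays that are not used. Let $K$ be the unpolarized mean of
$|\bs a|^2$, and let $\bs b$ be the corresponding vector of the antitop. Isotropy
gives $\langle a_i\rangle=\frac K3\langle\sigma_i\rangle$ and
$\langle a_ib_j\rangle=\frac{K^2}9\langle\sigma_i\bar\sigma_j\rangle$. Unbiased
estimators of Eq.~(\ref{obs}) are then
\begin{equation}
\hat{\cal C}_\parallel=\frac{9\,\bs a_\perp\cdot\bs b_\perp}{2K^2},\qquad
\hat{\cal C}_\perp=\frac{9\,\bs n\cdot(\bs a\times\bs b)}{2K^2},\qquad
\hat{\cal P}=\frac{3\,\bs n\cdot(\bs a-\bs b)}{2K}.
\end{equation}
Their second moments do not depend on the spin state. Terms odd in $\bs a$ or
$\bs b$ average to zero, and $(\bs\sigma\cdot\bs n)(\bar{\bs\sigma}\cdot\bs n)=-1$ for a
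spinless parent. One finds
\begin{equation}
v_{\cal C}=\frac{9}{2K^2},\qquad v_{\cal P}=\frac{3}{2K}+\frac12 .
\end{equation}
Every event supplies two pairs, and the mean product of their estimators is at most
one. The product of the two $\hat{\cal P}$ estimates $\Chh$. For $N$ four-top events
the statistical errors thus satisfy
\begin{equation}
\delta{\cal C}_{\parallel,\perp}\le\sqrt{\frac{v_{\cal C}+1}{2N}},\qquad
\delta\Pol\le\sqrt{\frac{v_{\cal P}+1}{2N}},\qquad
\delta\Chh\le\frac{v_{\cal P}}{\sqrt N}.
\label{err}
\end{equation}

The helicity observables require the top charge, so for them we use only electrons
and muons, $K=0.21$. The transverse correlations are unchanged when the $t$ and
$\bar t$ labels are exchanged. Hadronic decays, with a branching ratio of 0.67 and
a leading-order analyzing power of 0.64~\cite{Tw}, can then be included, giving
$K\ge0.48$.

The unpolarized Born cross section for pair production is~\cite{Dj}
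\begin{equation}
\sigma=\frac{G_F^2M_Z^4}{96\pi s}\,\big[1+(1-4s_W^2)^2\big]\,
\frac{(1-4M^2/s)^{3/2}}{(1-M_Z^2/s)^2}.
\end{equation}
For $M=500$ GeV and $\sqrt s=1.5$ TeV it is 2.26 fb. If $t\bar t$ decays dominate,
2.5 ab$^{-1}$~\cite{CLIC} give $N\approx5600$, and Eq.~(\ref{err}) gives errors of
0.043 on ${\cal C}_{\parallel,\perp}$, 0.028 on $\Pol$ and 0.10 on $\Chh$. In this
case $g_1=0$ and $g_3=-y$, with $y=0.312$ for $m_t=172.5$ GeV.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$(m_1,m_3)$ & $X$ & $\Cpar$ & $\Cperp$ & $\Pol$ & $\Chh$\\
\hline
$(0,1)$   & $0$          & $0$     & $0$     & $0$     & $-0.45$\\
$(y,0)$   & $-0.5i$      & $-0.03$ & $0$     & $-0.09$ & $-0.81$\\
$(1,0)$   & $-1.6i$      & $-0.16$ & $0$     & $-0.16$ & $-0.43$\\
$(2,2)$   & $0.49-0.08i$ & $-0.15$ & $-0.14$ & $-0.07$ & $-0.10$\\
$(3.5,0)$ & $-5.6i$      & $-0.29$ & $0$     & $-0.08$ & $-0.06$\\
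\hline
\end{tabular}
\caption{Mass-integrated observables from Eqs.~(\ref{direct}) and (\ref{chh}) for
$M=500$ GeV and decays to $t\bar t$ only. The first row conserves CP. The second is
an exceptional point.}
\label{tab}
\end{table}

Table~\ref{tab} shows some examples. For a coupling $f$ equal to one fifth of the
SM value, $\bar\Gamma=0.65$ GeV. The poles in the third row are then only 0.6 GeV
apart, yet $\Pol$ differs from zero by more than five standard deviations. The last
row has the same ratio of splitting to width as the example of Ref.~\cite{CKLZ},
and there $\Cpar$ differs from zero by more than six. Measuring $X$ takes more data
than detecting it. In the fourth row its error is about 40\%, and 10\% would require
about $10^5$ events.

These are statistical errors for ideal reconstruction. They omit backgrounds,
angular acceptance, wrong jet assignments and QCD corrections, which must be
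included before Eq.~(\ref{test}) is applied to data. The table illustrates the
formulae and has not been fitted to LHC or EDM limits. The method also needs
$\sqrt s>2M$, so a photon collider retains the higher mass reach.

\section{Conclusions}

Resonant $H/A$ mixing can be measured without following the resonances in energy.
In pair production the mass integration leaves the symmetric part of the two-boson
state pure and proportional to the traceless part of the mass matrix. Three top
polarization observables then give the complex mixing angle for any mass resolution,
and three more give the splittings of masses and widths in units of the mean width.

\begin{thebibliography}{99}
\bibitem{Pil} A. Pilaftsis, Nucl. Phys. B 504 (1997) 61, hep-ph/9702393.
\bibitem{CKLZ} S.Y. Choi, J. Kalinowski, Y. Liao and P.M. Zerwas,
Eur. Phys. J. C 40 (2005) 555, hep-ph/0407347.
\bibitem{Kal} J. Kalinowski, {\it Testing CP violation and universal extra
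dimensions at future colliders}, hep-ph/0410137.
\bibitem{TDR} B. Badelek et al., {\it The photon collider at TESLA}, hep-ex/0108012.
\bibitem{ELP} J. Ellis, J.S. Lee and A. Pilaftsis, Nucl. Phys. B 718 (2005) 247,
hep-ph/0411379.
\bibitem{ACL} E. Asakawa, S.Y. Choi and J.S. Lee, Phys. Rev. D 63 (2001) 015012,
hep-ph/0005118.
\bibitem{BBP} J. Bernab\'eu, D. Binosi and J. Papavassiliou, JHEP 09 (2006) 023,
hep-ph/0604046.
\bibitem{Bahl} H. Bahl, P. Gadow, R. Kumar, K. Peters, P. Stylianou and
G. Weiglein, arXiv:2602.15027.
\bibitem{KKY} S. Kanemura, M. Kubota and K. Yagyu, JHEP 04 (2021) 144,
arXiv:2101.03702.
\bibitem{HL} W.-S. Hou and G.-L. Lin, Phys. Lett. B 379 (1996) 261, hep-ph/9510359.
\bibitem{Wol} L. Wolfenstein, Nucl. Phys. B 246 (1984) 45.
\bibitem{Xing} Z.-z. Xing, Phys. Rev. D 55 (1997) 196;
Z. Huang and Y. Shi, arXiv:1112.3700.
\bibitem{KKSZ} M. Kr\"amer, J. K\"uhn, M.L. Stong and P.M. Zerwas,
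Z. Phys. C 64 (1994) 21; W. Bernreuther, A. Brandenburg and M. Flesch,
Phys. Rev. D 56 (1997) 90.
\bibitem{Tw} B. Tweedie, Phys. Rev. D 90 (2014) 094010, arXiv:1401.3021.
\bibitem{Dj} A. Djouadi, Phys. Rept. 459 (2008) 1, hep-ph/0503173.
\bibitem{CLIC} CLIC and CLICdp Collaborations, {\it The Compact Linear Collider
(CLIC) -- 2018 Summary Report}, arXiv:1812.06018.
\end{thebibliography}

\end{document}
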